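\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\D}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\hh}{\mathrm{h}}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Static uniqueness for charged toroidal black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harvie and Wang showed that a static vacuum black hole with negative cosmological constant, flat conformal infinity and no spherical horizons is a Kottler solution. We prove uniqueness for the Einstein--Maxwell equations in this setting: if the electric potential is constant at infinity, the solution is a toroidal Reissner--Nordstr\"om--Anti de Sitter black hole. The horizons are assumed to be nondegenerate. No symmetry is required, and there is no restriction on the mass or on the charge.
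\end{abstract}

\maketitle

\section{Introduction}

A basic question about black holes in equilibrium is whether they are determined by a few parameters. For static solutions of the Einstein--Maxwell equations with cosmological constant $\Lambda=0$ the answer is known: an asymptotically flat solution with nondegenerate horizons belongs to the Reissner--Nordstr\"om family~\cite{Isr,Mas}, and degenerate horizons only add its extremal members and the Majumdar--Papapetrou solutions~\cite{CT}.

When $\Lambda<0$, the available theorems concern the vacuum equations. Building on the work of Chru\'sciel and Simon~\cite{CS}, Lee and Neves~\cite{LN} characterized the Kottler solutions with hyperbolic conformal infinity and nonpositive mass, and a different proof was given by Borghini~\cite{Bor}. For flat conformal infinity, some rigidity results were obtained in~\cite{CGP}, and Harvie and Wang~\cite{HW} then proved that the Kottler solutions are the only black holes without spherical horizons. In the presence of an electric field, uniqueness fails if the electric potential is allowed to vary along the conformal infinity, see~\cite{CD,HR,MOK}. The problem is therefore whether the Reissner--Nordstr\"om--Anti de Sitter (RN--AdS) solutions are unique when this potential is constant. For flat conformal infinity, this amounts to asking whether a charged black brane at constant chemical potential can spontaneously break translation invariance. Such symmetry breaking does occur if one adds a pseudoscalar field~\cite{DG} or, in five dimensions, a Chern--Simons term~\cite{NOP}. In the pure Einstein--Maxwell theory the linearized problem was analyzed in~\cite{KI}, but to our knowledge there is no nonlinear uniqueness theorem.

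In this paper we solve the problem for flat conformal infinity, under the same topological hypothesis as in the vacuum theorem of~\cite{HW}.

We first describe the setting. We normalize $\Lambda=-3$ and consider a spacetime metric and an electromagnetic field of the form
$$
-u^2\,dt\otimes dt+g\,,\qquad dt\wedge d\psi
$$
on $\R\times M$, where $(M,g)$ is a Riemannian $3$-manifold, $u$ is the lapse and $\psi$ is the electric potential. In terms of the electric field $E=-\D\psi/u$, the Einstein--Maxwell equations are
\begin{equation}\label{eq:pb}
\begin{dcases}
u\,\Ric=\D^2u-3u\,g+u\,\big(|E|^2g-2\,E\otimes E\big)\,,\\
\Delta u=(3+|E|^2)\,u\,,\\
\dive E=0\,.
\end{dcases}
\end{equation}
Here and below, vectors and covectors are identified by means of $g$.

\begin{definition}\label{def:bh}
A \emph{static charged black hole} is a solution $(M,g,u,\psi)$ of~\eqref{eq:pb} on a connected orientable $3$-manifold $M$ with nonempty compact boundary, such that $g$, $u$, $\psi$ and $E$ are smooth up to $\pa M$, $u>0$ in the interior, and $u=0$, $\D u\neq0$ on $\pa M$.
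\end{definition}

The components of $\pa M$ are the \emph{horizons}, and the condition $\D u\ne0$ says that they are nondegenerate. Both $\D^2u$ and $\D\psi$ vanish on $\pa M$. Hence each horizon is totally geodesic, and the functions
$$
\kappa=|\D u|\,,\qquad \mu=\psi
$$
are constant on it. We also write $K$ for the Gauss curvature of $\pa M$ and $e=\langle E,\D u\rangle/\kappa$ for its charge density. These two functions are not constant a priori.

\begin{definition}\label{def:inf}
A static charged black hole is \emph{conformally compactifiable} if $M=\overline M\setminus\pa_\infty M$, where $\overline M$ is a compact manifold with boundary $\pa M\sqcup\pa_\infty M$, and if in a neighborhood of $\pa_\infty M$:
\begin{itemize}
\item $x=1/u$ extends to a $C^3$ function with $x=0$ and $dx\neq0$ on $\pa_\infty M$;
\item $\bar g=u^{-2}g$ extends to a $C^3$ metric;
\item $\psi$ extends to a $C^1$ function.
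\end{itemize}
The \emph{conformal infinity} is $\pa_\infty M$ with the metric induced by $\bar g$.
\end{definition}

If $\psi$ is constant on $\pa_\infty M$, we always normalize this constant to be zero. Then $\mu$ is the potential difference between a horizon and infinity, that is, its chemical potential.

The model solutions are the \emph{toroidal RN--AdS black holes} (see for instance~\cite{BLP})
\begin{equation}\label{eq:RN}
\begin{gathered}
M=[r_0,+\infty)\times\Sigma\,,\qquad g=\frac{dr\otimes dr}{u^2}+r^2g_\Sigma\,,\\
u^2=r^2-\frac{2m}{r}+\frac{q^2}{r^2}\,,\qquad\psi=\frac qr\,,
\end{gathered}
\end{equation}
where $(\Sigma,g_\Sigma)$ is a flat torus and $r_0>0$ is the largest zero of $u^2$, assumed to be simple. The parameters are related to the data of the horizon by
\begin{equation}\label{eq:param}
3r_0^2-2\kappa\,r_0-\mu^2=0\,,\qquad q=\mu\,r_0\,,\qquad 2m=r_0^3+\mu^2r_0\,,
\end{equation}
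and $e=\mu/r_0$. For any $\kappa>0$ and $\mu\in\R$, the first equation has exactly one positive root $r_0$. Thus, on a given flat torus, there is exactly one model for each pair $(\kappa,\mu)$.

Our main result is the following.

\begin{theorem}[Static uniqueness for charged toroidal black holes]\label{thm:main}
Let $(M,g,u,\psi)$ be a conformally compactifiable static charged black hole. Suppose that the conformal infinity is flat and that $\psi$ is constant on it. If no horizon is a sphere, then $\pa M$ is connected and $(M,g,u,\psi)$ is isometric to a toroidal RN--AdS black hole~\eqref{eq:RN}.
\end{theorem}

\begin{remark}
The topology of $M$ and the number of horizons are not prescribed. Nothing is assumed about the charge density or the mass aspect at infinity, and the solution need not be close to a model. In particular, a doubly periodic black brane with a planar nondegenerate horizon and constant chemical potential is translation invariant, whatever the periods and however low the temperature. For $\psi\equiv0$ we recover the toroidal uniqueness theorem of~\cite{HW}, in the asymptotic class of Definition~\ref{def:inf}, by a different argument.
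\end{remark}

The paper is organized as follows. Section~\ref{sec:prelim} recalls the vacuum argument and collects three preliminary lemmas. In Section~\ref{sec:pr} we define a pseudo-radial function and construct a vector field with nonpositive divergence. In Section~\ref{sec:proof} we integrate this inequality, obtain a sharp inequality on the horizons, and prove Theorem~\ref{thm:main}. Section~\ref{sec:further} contains some extensions and lists the cases that remain open.

\section{The vacuum argument and some preliminaries}\label{sec:prelim}

The proof in~\cite{HW} extends the Minkowski inequality of Brendle, Hung and Wang~\cite{BHW} to static vacuum manifolds. A horizon is evolved by weak inverse mean curvature flow, and the growth of $\int uH$ is estimated by the flux of $\D u$ through the evolving surface. In vacuum, this flux is determined by the weighted volume $\int u$ of the enclosed region, which is controlled by a Heintze--Karcher inequality. With an electric field, the flux also contains the energy $\int u|E|^2$ of the enclosed region, about which the Heintze--Karcher inequality says nothing. We will use neither that inequality nor the flow. We do use the variation formula for $\int uH$ from~\cite{BHW}, in the following pointwise form.

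Given a smooth function $w$ on the interior of $M$, at points where $\D w\ne0$ we set $\nu=\D w/|\D w|$. We denote by $H=\dive\nu$ the mean curvature of the level sets of $w$, by $\mathring\hh$ their traceless second fundamental form, and by $\top$ the projection onto their tangent planes. We write $u_\nu=\langle\D u,\nu\rangle$, and similarly for other functions.

\begin{lemma}\label{lem:Y}
The vector field $Y=uH\nu-u\,\D^\top\log(u|\D w|)$ satisfies
$$
\dive Y=\tfrac12\,uH^2+2Hu_\nu-u\,|\mathring\hh|^2-2u\,|E^\top|^2\,.
$$
\end{lemma}

\begin{proof}
Since $\D_\nu\nu=\D^\top\log|\D w|$, we have $Y=u(H\nu-\D_\nu\nu)-\D^\top u$. Moreover,
\begin{align*}
\dive(H\nu-\D_\nu\nu)&=\tfrac12H^2-|\mathring\hh|^2-\Ric(\nu,\nu)\,,\\
\dive\D^\top u&=\Delta u-\D^2u(\nu,\nu)-Hu_\nu-\langle\D u,\D_\nu\nu\rangle\,.
\end{align*}
It remains to note that $u\,\Ric(\nu,\nu)-\D^2u(\nu,\nu)+\Delta u=2u|E^\top|^2$ by~\eqref{eq:pb}.
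\end{proof}

Next we write the equations near $\pa M$. Let $s$ be the distance from $\pa M$, so that $g=ds\otimes ds+g_s$ in a collar. There are smooth functions $v,z$ such that
$$
u=s\,v\,,\qquad\psi=\mu+s^2z\,,\qquad E=-\frac{2z+sz'}{v}\,\pa_s-\frac sv\,\D_sz\,,
$$
where a prime stands for $\pa_s$ and the subscript $s$ refers to the metric $g_s$. Let $\hh=\frac12g_s^{-1}g_s'$ be the shape operator of the level sets of $s$ and let $H$ be its trace. The tangential part of the first equation in~\eqref{eq:pb} and the other two equations become
\begin{align}
\hh'+\frac\hh s&=-\Big(\frac{v'}v+H\Big)\hh+(K_s+3-|E|^2)\,\mathrm{Id}-\frac{\D_s^2v}{v}+2E^\top\!\otimes E^\top,\label{eq:G1}\\
sv''+2v'&=-H(v+sv')-s\,\Delta_sv+s\,v\,(3+|E|^2)\,,\label{eq:G2}\\
sz''+3z'&=\Big(\frac{v'}v-H\Big)(2z+sz')-s\,\Delta_sz+\frac sv\,\langle\D_sv,\D_sz\rangle\,.\label{eq:G3}
\end{align}
At $s=0$ we have $\hh=0$, $v=\kappa$, $v'=0$ and $z=-\kappa e/2$. Functions on $\pa M$ will always be extended to the collar independently of $s$.

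\begin{lemma}\label{lem:hor}
Let $f$ be a smooth positive function on $\pa M$. As $\ep\to0$, the mean curvature $H$ of the surface $\{u=\ep f\}$, computed with the normal pointing away from $\pa M$, satisfies
$$
\frac Hu\longrightarrow\frac1\kappa\Big(K+3-e^2-\frac{\Delta_{\pa M}f}{f}\Big)\qquad\text{uniformly.}
$$
\end{lemma}

\begin{proof}
By~\eqref{eq:G1}, the level sets of $s$ have mean curvature $(K+3-e^2)s+O(s^2)$. Since $u=\kappa s+O(s^3)$, our surface is the graph of $s=\ep f/\kappa+O(\ep^3)$, where the error is measured in $C^2(\pa M)$. Its mean curvature is therefore $\frac\ep\kappa\big[(K+3-e^2)f-\Delta_{\pa M}f\big]+O(\ep^2)$.
\end{proof}

The flatness of the conformal infinity is used only through the next lemma.

\begin{lemma}\label{lem:inf}
Suppose that the conformal infinity is flat and that $\psi=0$ on it. As $R\to\infty$, the surface $\Sigma_R=\{u=R\}$ has area $O(R^2)$, and on it
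$$
|\D u|=R\,\big(1+O(R^{-3})\big),\quad H=2+O(R^{-3}),\quad\psi=O(R^{-1}),\quad|E|=O(R^{-2}).
$$
\end{lemma}

\begin{proof}
The estimates for the area, for $\psi$ and for $|E|=x^2|d\psi|_{\bar g}$ follow from Definition~\ref{def:inf}. Let $N=|dx|_{\bar g}=|\D u|/u$ and $\bar n=\bar\D x/N$. In terms of $\bar g$, the first two equations in~\eqref{eq:pb} give
\begin{equation}\label{eq:conf}
3(N^2-1)=x\,\bar\Delta x+|E|^2\,,\qquad\overline\Ric+\frac2x\,\bar\D^2x=2x^2\big(|d\psi|^2_{\bar g}\,\bar g-d\psi\otimes d\psi\big)\,.
\end{equation}
Hence $N=1$ on $\pa_\infty M$, and $\bar\D^2x=-\frac x2\,\overline\Ric+O(x^3)$. In particular $\pa_\infty M$ is totally geodesic for $\bar g$.

Let $\rho$ and $\bar S$ be the values of $\overline\Ric(\bar n,\bar n)$ and of the scalar curvature of $\bar g$ on $\pa_\infty M$. The tensor $\overline\Ric$ is $C^1$, so along the gradient lines of $x$ we have
$$
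\frac{dN}{dx}=\frac{\bar\D^2x(\bar n,\bar n)}{N}=-\frac{\rho\,x}2+O(x^2)\,,\qquad\bar\Delta x=-\frac{\bar S\,x}2+O(x^2)\,.
$$
Thus $N=1-\rho x^2/4+O(x^3)$, and the first equation in~\eqref{eq:conf} yields $\bar S=3\rho$. The Gauss equation for the flat surface $\pa_\infty M$ yields $\bar S=2\rho$. Therefore $\rho=\bar S=0$ and $N=1+O(x^3)$. The level sets of $x$ have $\bar g$-mean curvature $\bar H=(\bar\Delta x-\bar\D^2x(\bar n,\bar n))/N=O(x^2)$, and so $H=2N-x\bar H=2+O(x^3)$.
\end{proof}

\section{Pseudo-radial function and divergence inequality}\label{sec:pr}

A pseudo-radial function is a function on a general solution that reduces to the coordinate $r$ on the model. The notion is due to Borghini and Mazzieri~\cite{BM}. For $\Lambda<0$ it was used in~\cite{Bor} to build a vector field whose divergence has a sign, and whose flux is then evaluated with the Gauss--Bonnet Theorem. We use the same scheme. In those papers the pseudo-radial function depends only on $u$. Ours depends on $u$, on $\psi$ and on the gradient of an auxiliary potential.

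Fix $\delta>0$ and let
$$
T=u^2-\psi^2-\delta\,.
$$
The combination $u^2-\psi^2$ is classical in the case $\Lambda=0$, see~\cite{Isr,Mas}. By~\eqref{eq:pb}, it satisfies an equation in which the electric field does not appear:
\begin{equation}\label{eq:T}
\dive\Big(\frac{\D T}u\Big)=2\Delta u-2u|E|^2=6u\,.
\end{equation}

\begin{definition}\label{def:pr}
For $(T,B)\in\R\times(0,\infty)$, we define $\lambda=\lambda(T,B)>0$ and $\zeta=\zeta(T,B)\in(0,4^{1/3})$ by
\begin{equation}\label{eq:lz}
T=\lambda^2(1-\zeta^3)\,,\qquad B=\lambda^2\zeta\,(4-\zeta^3)=\zeta\,(3\lambda^2+T)\,.
\end{equation}
\end{definition}

This is a good definition. Indeed, $T/B=(1-\zeta^3)/(4\zeta-\zeta^4)$ decreases from $+\infty$ to $-\infty$, with derivative $-(2+\zeta^3)^2/(4\zeta-\zeta^4)^2$. It follows that $\lambda$ and $\zeta$ are smooth and that
\begin{equation}\label{eq:dz}
d\zeta=\frac{T\,dB-B\,dT}{D^2}\,,\qquad\text{where}\quad D=\lambda^2(2+\zeta^3)\geq2\,|T|\,.
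\end{equation}
Since $|T|+B$ is bounded below by a positive multiple of $\lambda^2$, we also have
\begin{equation}\label{eq:growth}
0<\lambda\zeta\leq C\,(|T|+B)^{1/2}\,.
\end{equation}
As $B\to0$, we have $\zeta\to0$ if $T>0$, while $\zeta^3\to4$ and $\lambda^2\to-T/3$ if $T<0$. So $\lambda\zeta$ extends continuously to $B=0$, where it is positive exactly when $T<0$.

Now fix $\sigma\in(0,1]$. Given a function $w$, we set
$$
b=(u|\D w|)^\sigma\,,\qquad B=u^2b\,,
$$
and we regard $\lambda=\lambda(T,B)$ and $\zeta=\zeta(T,B)$ as functions on $M$. We call $\lambda$ the \emph{pseudo-radial function}. The potential $w$ will be a solution of
\begin{equation}\label{eq:pde}
\dive(B\nu)=\dive\big(u^{2+\sigma}|\D w|^{\sigma-1}\D w\big)=12\,u\,\lambda\zeta\,.
\end{equation}
This is a weighted $p$-Laplace equation with $p=1+\sigma$. The use of such equations, with $p$ close to $1$, in place of a curvature flow goes back to~\cite{Mos,AFM}. On the model~\eqref{eq:RN} we have $u^2-\psi^2=r^2-2m/r$, and for $\delta=0$ there is a radial solution of~\eqref{eq:pde} with $\lambda=r$ and $\zeta^3=2m/r^3$.

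Where $\D w\neq0$, we consider the vector field
\begin{equation}\label{eq:X}
X=b\,Y+2\zeta\,\frac{\D T}u-12\,\lambda\zeta\,\nu\,.
\end{equation}
It is convenient to write $\theta=H/u$ and to denote the derivative $u^{-1}\pa_\nu$ by a dot. Then
\begin{equation}\label{eq:flux}
\langle X,\nu\rangle=B\theta+2\zeta\dot T-12\lambda\zeta=\zeta\,\big[(3\lambda^2+T)\,\theta+2\dot T-12\lambda\big]\,.
\end{equation}

\begin{proposition}\label{pro:div}
Let $w$ be a smooth solution of~\eqref{eq:pde} in a region where $u>0$, $\D w\neq0$ and $\sigma u^2\leq8\delta$. Then $\dive X\leq0$ in that region.
\end{proposition}

\begin{proof}
Let $\eta=\D^\top\log b$ and $Z=\D^\top T$, so that $Y=uH\nu-(u/\sigma)\eta$. From Lemma~\ref{lem:Y} and~\eqref{eq:T} we get $\dive X=u\,\mathcal N(\theta)+\mathcal T/u$, where
\begin{align*}
\mathcal N(\theta)&=\tfrac12B\theta^2+(\dot B-12\lambda\zeta)\,\theta+12\zeta+2\dot\zeta\dot T-12\,(\dot\lambda\zeta+\lambda\dot\zeta)\,,\\
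\mathcal T&=-B|\mathring\hh|^2-2B|E^\top|^2-\frac B\sigma\,|\eta|^2+2\langle\D^\top\zeta,Z\rangle\,.
\end{align*}
We show that both terms are nonpositive.

\smallskip
\emph{The normal part.} Equation~\eqref{eq:pde} reads $B\theta+\dot B-12\lambda\zeta=0$. It says that $\theta$ is the minimum point of the convex quadratic polynomial $\mathcal N$, so it is enough to find one point at which $\mathcal N\le0$. Set
$$
a=\dot\lambda-1\,,\qquad c=\lambda\dot\zeta+\zeta\,,\qquad\beta=4\zeta-\zeta^4>0\,.
$$
Then $B=\lambda^2\beta$ and $\dot\lambda\zeta+\lambda\dot\zeta=\zeta a+c$. Differentiating~\eqref{eq:lz}, we find
$$
\frac{\dot B}\lambda-12\zeta=2\beta(a-1)+4(1-\zeta^3)c\,,\qquad\frac{\dot T}\lambda=2+\zeta^3+2(1-\zeta^3)a-3\zeta^2c\,.
$$
Therefore
\begin{align*}
\mathcal N\Big(\frac{2-a}\lambda\Big)&=\tfrac12\beta(2-a)^2+(2-a)\big[2\beta(a-1)+4(1-\zeta^3)c\big]+12\zeta\\
&\quad+2(c-\zeta)\big[2+\zeta^3+2(1-\zeta^3)a-3\zeta^2c\big]-12(\zeta a+c)\\
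&=-\tfrac32\,\beta\,a^2-6\,\zeta^2c^2\leq0\,,
\end{align*}
because the constant term and the coefficients of $a$, $c$ and $ac$ all vanish.

\smallskip
\emph{The tangential part.} We have $Z=2u\D^\top u+2u\psi E^\top$, and hence
$$
\frac{\D^\top B}B=\eta+2\,\frac{\D^\top u}u=\eta+\frac Z{u^2}-\frac{2\psi}u\,E^\top\,.
$$
Using~\eqref{eq:dz} and $T-u^2=-\psi^2-\delta$, and then completing two squares, we obtain
\begin{align*}
2\langle\D^\top\zeta,Z\rangle&=\frac{2B}{D^2}\Big[T\langle\eta,Z\rangle-\frac\delta{u^2}|Z|^2-\frac{2T\psi}u\langle E^\top,Z\rangle-\frac{\psi^2}{u^2}|Z|^2\Big]\\
&\leq\frac{2BT^2}{D^2}\Big[\frac{u^2}{4\delta}|\eta|^2+|E^\top|^2\Big]\leq\frac{Bu^2}{8\delta}\,|\eta|^2+\frac B2\,|E^\top|^2\,.
\end{align*}
Since $u^2/(8\delta)\leq1/\sigma$, this gives $\mathcal T\leq-B|\mathring\hh|^2-\frac32B|E^\top|^2\leq0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

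Throughout this section, $(M,g,u,\psi)$ is a conformally compactifiable static charged black hole with flat conformal infinity, and $\psi=0$ on $\pa_\infty M$. The topology of the horizons plays no role until the last step.

We fix a smooth positive function $f$ on $\pa M$ and a large number $R$. We work on the compact connected manifold $M_R=\{u\leq R\}$, with
$$
\delta=R^{-1}\,,\qquad\sigma=R^{-3}\,.
$$
The condition $\sigma u^2\le 8\delta$ of Proposition~\ref{pro:div} then holds on all of $M_R$.

Choose a smooth function $\varphi$ on $M_R$ that equals $u\,\kappa^{\sigma/2}/f$ near $\pa M$, is positive away from $\pa M$, and has no critical points. To construct it, take a Morse function on $M_{R+1}$ with the first two properties, and move its finitely many critical points out of $M_R$ by a diffeomorphism supported in the interior. For small $\ep>0$, the set
$$
\Omega=\{\varphi\geq\ep\}\subset M_R
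$$
is a smooth compact domain on which $u>0$. Its boundary consists of $\Gamma_\ep=\{\varphi=\ep\}$ and $\Sigma_R$. We put $C_\ep=\int_\ep^\infty t^{-1-2/\sigma}dt$.

\begin{proposition}\label{pro:exist}
For small $\ep$, equation~\eqref{eq:pde} has a weak solution $w\in C^{1,\alpha}(\Omega)$ with $w=0$ on $\Gamma_\ep$ and $w=C_\ep$ on $\Sigma_R$. It has the following properties.
\begin{enumerate}
\item[$(i)$] It is smooth, up to the boundary, wherever $\D w\neq0$.
\item[$(ii)$] On $\Sigma_R$, $\D w$ is a nonnegative multiple of $\D u$.
\item[$(iii)$] On $\Gamma_\ep$, $\D w$ is a positive multiple of $\D\varphi$, and $\sup_{\Gamma_\ep}|B-f^2|\to0$ as $\ep\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $F\in C^0(\Omega)$, the equation $\dive(u^{2+\sigma}|\D w|^{\sigma-1}\D w)=F$ has a unique weak solution with the given boundary values, namely the minimizer of a strictly convex functional on $W^{1,1+\sigma}$. We use the global regularity theorem of Lieberman~\cite[Theorem~1]{Lie}: a bounded weak solution of an equation of $p$-Laplace type, with smooth positive weight, bounded right hand side and smooth Dirichlet data, is bounded in $C^{1,\alpha}$ up to the boundary in terms of these data, for some $\alpha>0$. Together with the usual $L^\infty$ bound and the homogeneity of the operator, it gives
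$$
\|w\|_{C^{1,\alpha}}\leq C\big(1+\|F\|_\infty^{1/\sigma}\big)\,.
$$
Given $\tilde w\in C^1(\Omega)$, let $F=12u\,(\lambda\zeta)(T,u^{2+\sigma}|\D\tilde w|^\sigma)$. By~\eqref{eq:growth}, the corresponding solution satisfies $\|w\|_{C^{1,\alpha}}\leq C(1+\|\tilde w\|_{C^1}^{1/2})$. The map $\tilde w\mapsto w$ is thus compact on $C^1(\Omega)$, it is continuous by uniqueness, and it preserves a large ball. The Schauder Fixed Point Theorem provides a solution of~\eqref{eq:pde}.

Near a point where $\D w\ne0$, the equation is uniformly elliptic and depends smoothly on its arguments, which gives $(i)$. The right hand side is nonnegative, so $w\leq C_\ep$ by the weak maximum principle, which gives $(ii)$.

To prove $(iii)$, we use the barriers
$$
w_\pm=(1\pm\gamma)\int_\ep^\varphi\big(e^{\mp Lt}\,t^{-2-\sigma}\big)^{1/\sigma}dt\,,\qquad0<\gamma<\tfrac12\,.
$$
The function $G=(u/\varphi)^{2+\sigma}|\D\varphi|^\sigma$ is smooth and positive on all of $M_R$, and $G=f^2$ on $\pa M$. Writing $\nu_\varphi=\D\varphi/|\D\varphi|$ and $B_\pm=u^{2+\sigma}|\D w_\pm|^\sigma$, we have
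$$
B_\pm=(1\pm\gamma)^\sigma e^{\mp L\varphi}G\,,\qquad\dive(B_\pm\nu_\varphi)=B_\pm\Big(\mp L|\D\varphi|+\frac{\dive(G\nu_\varphi)}G\Big)\,.
$$
Since $B_-\geq\frac12\min G$, estimate~\eqref{eq:growth} gives $12u\,(\lambda\zeta)(T,B_-)\leq CB_-$, with $C$ independent of $L$, $\gamma$ and $\ep$. So we can fix $L$, independently of $\gamma$ and $\ep$, such that $w_-$ is a strict subsolution and $w_+$ is a strict supersolution of~\eqref{eq:pde}.

On $\Sigma_R$ we have $w_\pm/C_\ep\to1\pm\gamma$ uniformly as $\ep\to0$. Hence $w_-\leq w\leq w_+$ on $\pa\Omega$ for small $\ep$. At an interior maximum point of $w-w_+$ or of $w_--w$, the gradient of $w$ would equal the nonzero gradient of the barrier. Then $w$ would be smooth there, and a comparison of the Hessians would contradict the strict inequality satisfied by the barrier. Therefore $w_-\leq w\leq w_+$ in $\Omega$. The three functions vanish on $\Gamma_\ep$, so there $\D w$ is a positive multiple of $\D\varphi$ and $B_-\leq B\leq B_+$. As $\gamma$ is arbitrary, $(iii)$ follows.
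\end{proof}

We now integrate the inequality $\dive X\le0$. No gradient estimate for $w$ is needed on $\Sigma_R$, since the flux there is bounded below whatever the value of $B$.

\begin{proposition}\label{pro:flux}
There is a constant $C_0$, independent of $R$ and $\ep$, such that
$$
\int_{\Gamma_\ep}\langle X,\nu\rangle\geq-C_0\,R^{-1/2}\,.
$$
\end{proposition}

\begin{proof}
\emph{Step 1: the outer boundary.} In this step the constants do not depend on $R$ and $\ep$. Let $n=\D u/|\D u|$ on $\Sigma_R$. By Lemma~\ref{lem:inf} and the choice of $\delta$, the function $\varrho=\sqrt T$ equals $R(1+O(R^{-3}))$ on $\Sigma_R$, and
$$
\frac Hu\geq\frac2\varrho\,(1-CR^{-3})\,,\qquad\frac{\pa_nT}u=2|\D u|+2\psi\langle E,n\rangle\geq2\varrho\,(1-CR^{-3})>0\,,
$$
where $H$ is the mean curvature of $\Sigma_R$. At a point of $\Sigma_R$ where $b>0$ we have $\nu=n$. Write $\lambda=\varrho(1+y)$. By~\eqref{eq:lz}, $y>0$ and $\zeta^3=1-(1+y)^{-2}\leq2y$. Formula~\eqref{eq:flux} gives, for large $R$,
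$$
\langle X,n\rangle\geq\varrho\,\zeta\,\Big[6y^2-6CR^{-3}\big((1+y)^2+1\big)\Big]\geq\varrho\,\zeta\,\big[5y^2-C'R^{-3}\big]\,.
$$
The right hand side can be negative only if $y=O(R^{-3/2})$, and in that case $\zeta=O(R^{-1/2})$. We conclude that
\begin{equation}\label{eq:outer}
\langle X,n\rangle\geq-C''R^{-5/2}\qquad\text{on }\Sigma_R\cap\{b>0\}\,.
\end{equation}

\emph{Step 2: cutting off the critical points.} From now on $C$ may depend on $R$ and $\ep$, but not on the small parameter $\tau>0$ introduced below. Write $X=2\zeta\D T/u+X_0$. By~\eqref{eq:pde},
$$
X_0=-\frac{B_\nu}u\,\nu-\frac u\sigma\,\D^\top b=-(u\,b_\nu+2b\,u_\nu)\,\nu-\frac u\sigma\,\D^\top b\,,
$$
and since $\sigma\le1$ we get
\begin{equation}\label{eq:X0}
\langle\D b,X_0\rangle\leq-\frac u2\,|\D b|^2+Cb^2\,.
\end{equation}
For $t>0$ let $\zeta_t=\zeta(T,u^2\max\{b,t\})$. On the open set $\{b<t\}$, formulas~\eqref{eq:T} and~\eqref{eq:dz} give
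\begin{equation}\label{eq:zt}
\dive\Big(2\zeta_t\frac{\D T}u\Big)=12u\zeta_t+\frac{2ut}{D^2}\Big\langle2T\,\frac{\D u}u-\D T,\D T\Big\rangle\leq12u\zeta_t+\frac{t\,|\D u|^2}{2u}\,.
\end{equation}
Let $\vartheta(b)=\min\{1,(b/\tau-1)_+\}$ and define the Lipschitz vector field
$$
X^\tau=\vartheta(b)\,X_0+\Big(\frac1\tau\int_\tau^{2\tau}2\zeta_t\,dt\Big)\frac{\D T}u\,.
$$
It is the average over $t\in(\tau,2\tau)$ of the field that equals $X$ on $\{b>t\}$ and $2\zeta_t\D T/u$ on $\{b\leq t\}$. For small $\tau$ we have $X^\tau=X$ on $\Gamma_\ep$. By Step~1, $\langle X^\tau,n\rangle\geq-C''R^{-5/2}$ on all of $\Sigma_R$, whose area is $O(R^2)$. Almost everywhere in $\Omega$,
$$
\dive X^\tau=\vartheta(b)\dive X+\vartheta'(b)\langle\D b,X_0\rangle+\frac1\tau\int_\tau^{2\tau}\mathbf 1_{\{b<t\}}\dive\Big(2\zeta_t\frac{\D T}u\Big)dt\,.
$$
We apply the Divergence Theorem, noting that $\nu$ points into $\Omega$ along $\Gamma_\ep$. By Proposition~\ref{pro:div}, \eqref{eq:X0} and~\eqref{eq:zt}, we obtain
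\begin{equation}\label{eq:cut}
\int_{\Gamma_\ep}\langle X,\nu\rangle\geq-C_0R^{-1/2}+\frac1{2\tau}\int_{\{\tau<b<2\tau\}}u\,|\D b|^2-C\tau-12\,I_\tau\,,
\end{equation}
where $I_\tau=\tau^{-1}\int_\tau^{2\tau}\int_{\{b<t\}}u\,\zeta_t\,dt$.

\emph{Step 3: $I_\tau\to0$.} Since $\zeta_t<2$, the quantity $I_\tau$ is bounded, and~\eqref{eq:cut} shows that $\int_{\{\tau<b<2\tau\}}|\D b|^2\leq C\tau$. The vector field $B\nu$ is continuous on $\Omega$ and has continuous divergence, so we may test~\eqref{eq:pde} with the Lipschitz function $1-\vartheta(b)$. Since $B\leq C\tau$ on its support, we find
$$
12\int_\Omega\big(1-\vartheta(b)\big)\,u\,\lambda\zeta\leq C\int_{\{\tau<b<2\tau\}}|\D b|+C\tau\leq C\sqrt\tau\,.
$$
Thus $\lambda\zeta=0$, and hence $T\geq0$, almost everywhere on $\{b=0\}$. The set $\{T=0\}$ has measure zero, because $\D T$ and $\D^2T$ vanish almost everywhere on it, whereas~\eqref{eq:T} holds with $u>0$. So $T>0$ almost everywhere on $\{b=0\}$, and at such points $\zeta_t\to0$ as $t\to0$. By dominated convergence, $I_\tau\to0$. Letting $\tau\to0$ in~\eqref{eq:cut} completes the proof.
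\end{proof}

Passing to the limit, we obtain an inequality that involves only the horizons.

\begin{proposition}\label{pro:hor}
For every smooth positive function $f$ on $\pa M$,
\begin{equation}\label{eq:I}
\mathcal I(f):=\int_{\pa M}\Big[\frac{|\D f|^2+(K+3-e^2)f^2}\kappa+4\zeta\,(\kappa+\mu e-3\lambda)\Big]\geq0\,,
\end{equation}
where $\lambda$ and $\zeta$ are evaluated at $(T,B)=(-\mu^2,f^2)$.

Let $S_1,\dots,S_J$ be the horizons, and let $r_j,m_j$ be the radius and the mass associated by~\eqref{eq:param} with the values $\kappa_j,\mu_j$ of $\kappa,\mu$ on $S_j$. Then there is a locally constant function $f_0>0$ such that
\begin{equation}\label{eq:I0}
\mathcal I(f_0)=2\sum_{j=1}^J(2m_j)^{1/3}\Big[2\pi\chi(S_j)-\int_{S_j}\Big(e-\frac{\mu_j}{r_j}\Big)^2\Big]\,.
\end{equation}
\end{proposition}

\begin{proof}
We let $\ep\to0$ in Proposition~\ref{pro:flux}, with $R$ fixed. On $\Gamma_\ep=\{u=\ep\kappa^{-\sigma/2}f\}$ we have, uniformly,
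$$
B\to f^2\,,\qquad T\to-\mu^2-\delta\,,\qquad\dot T=2u_\nu+2\psi\langle E,\nu\rangle\to2\kappa+2\mu e\,,
$$
and the limit of $\theta$ is given by Lemma~\ref{lem:hor}. We insert these limits in the first expression in~\eqref{eq:flux} and integrate the term $-f\Delta_{\pa M}f/\kappa$ by parts. The result is that the integral in~\eqref{eq:I}, with $-\mu^2-R^{-1}$ in place of $-\mu^2$ in the arguments of $\lambda$ and $\zeta$, is at least $-C_0R^{-1/2}$. Letting $R\to\infty$ proves~\eqref{eq:I}.

On $S_j$, set $\zeta_j=(1+\mu_j^2/r_j^2)^{1/3}$ and $f_0^2=2\kappa_jr_j\zeta_j$. Since $3r_j^2-\mu_j^2=2\kappa_jr_j>0$, we have $\zeta_j^3<4$, and the pair $(\lambda,\zeta)=(r_j,\zeta_j)$ solves~\eqref{eq:lz} for $(T,B)=(-\mu_j^2,f_0^2)$. The integrand in~\eqref{eq:I} is then
$$
2r_j\zeta_j\Big[K+3-e^2+\frac{2\kappa_j}{r_j}+\frac{2\mu_je}{r_j}-6\Big]=2r_j\zeta_j\Big[K-\Big(e-\frac{\mu_j}{r_j}\Big)^2\Big]\,.
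$$
As $(r_j\zeta_j)^3=2m_j$, formula~\eqref{eq:I0} follows from the Gauss--Bonnet Theorem.
\end{proof}

The last ingredient is that a solution is determined by its data on one horizon. The proof uses the Wick rotation by which analyticity at nondegenerate vacuum horizons was established in~\cite{Chr}.

\begin{proposition}\label{pro:rig}
Suppose that some horizon $S$ is flat and that $e\equiv\mu/r_0$ on $S$, where $r_0$ is given by~\eqref{eq:param}. Then $\pa M=S$, and $(M,g,u,\psi)$ is isometric to a solution~\eqref{eq:RN}.
\end{proposition}

\begin{proof}
Let $(M_0,g_0,u_0,\psi_0)$ be the model with the same $\kappa$ and $\mu$ as $S$, and with $(\Sigma,r_0^2g_\Sigma)$ equal to $S$ with its induced metric. We identify $M_0$ with $[0,\infty)\times S$ by means of the distance $s$ from the horizon.

We claim that the two solutions agree to infinite order at $s=0$. Write $[\,\cdot\,]$ for the difference between a quantity and its counterpart on the model, and write $O(s^k)$ for $s^k$ times a smooth tensor. By hypothesis, $[g_s]$, $[v]$ and $[z]$ are $O(s)$. Suppose that they are $O(s^k)$ for some $k\geq1$. Then $[E]$ and $[K_s]$ are $O(s^k)$, while $[\hh]$ and $[v']$ are $O(s^{k-1})$. For both solutions, $\hh$ and $v'$ are $O(s)$. So the right hand sides of~\eqref{eq:G1} differ by $O(s^k)$. This gives $(s[\hh])'=O(s^{k+1})$, whence $[\hh]=O(s^{k+1})$ and $[g_s]=O(s^{k+1})$. Next, \eqref{eq:G2} gives $(s^2[v'])'=O(s^{k+2})$, so that $[v']=O(s^{k+1})$. Finally, \eqref{eq:G3} gives $(s^3[z'])'=O(s^{k+3})$, so that $[z']=O(s^{k+1})$. The claim follows by induction.

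On the product of the interior of $M$ with the circle $\R/(2\pi\kappa^{-1}\mathbb Z)$, with coordinate $\omega$, consider
$$
\mathbf g=g+u^2\,d\omega\otimes d\omega\,,\qquad F=d\psi\wedge d\omega\,.
$$
We add a copy of $S$ to this $4$-manifold by treating $(s,\kappa\omega)$ as polar coordinates. For the model, $\mathbf g$ and $F$ extend smoothly across $S$, because $r$ is a smooth function of $s^2$. By the claim, they extend smoothly for our solution too. Equations~\eqref{eq:pb} become
$$
\Ric(\mathbf g)_{ab}=\big(-3+\tfrac12F_{cd}F^{cd}\big)\mathbf g_{ab}-2F_{ac}F_b{}^c\,,\qquad dF=0\,,\qquad d^*F=0\,.
$$
In harmonic coordinates, the first equation and $(dd^*+d^*d)F=0$ form a second order system with analytic nonlinearities. Its principal symbol is triangular with diagonal entries proportional to $|\xi|^2$, so it is elliptic. Smooth solutions of such systems are real analytic~\cite{Mor}. Hence $\mathbf g$ and $F$ are real analytic in the atlas of harmonic coordinates, as in~\cite{DK}.

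Let $\Phi(s,p)=\exp_p(s\,\pa_s)$ be the normal exponential map of $S$ in $M$, and write $\Phi^*g=ds\otimes ds+g_s$. Each curve $\Phi(\cdot,p)$ is a geodesic of $\mathbf g$. Along it, the coefficients of $g_s$, the function $u^2=\mathbf g(\pa_\omega,\pa_\omega)$ and the function $\psi'=F(\pa_s,\pa_\omega)$ are obtained by evaluating $\mathbf g$ and $F$ on Jacobi fields. They are therefore analytic in $s$, including at $s=0$. By the claim, they coincide with those of the model for as long as the geodesic stays in the interior of $M$. In particular $u$ stays bounded away from zero, so the geodesic does not reach $\pa M$ again. Since $g$ is complete, it is defined for all $s\geq0$.

Thus $\Phi\colon M_0\to M$ is a local isometry with $u\circ\Phi=u_0$ and $\psi\circ\Phi=\psi_0$. It sends the boundary to the boundary and the interior to the interior, and $M_0$ is complete, so $\Phi$ is a covering map. It is injective on $\Phi^{-1}(\pa M)=\{0\}\times S$, and hence it is an isometry.
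\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The horizons are orientable and none of them is a sphere, so $\chi(S_j)\leq0$ for every $j$. Hence each term of the sum in~\eqref{eq:I0} is nonpositive. On the other hand, $\mathcal I(f_0)\geq0$ by~\eqref{eq:I}. It follows that
$$
\mathcal I(f_0)=0\,,\qquad\chi(S_j)=0\,,\qquad e\equiv\frac{\mu_j}{r_j}\ \text{ on }S_j\,,\qquad j=1,\dots,J\,.
$$
In particular, $f_0$ minimizes $\mathcal I$ among positive functions. Let $\xi$ be a smooth function on $S_1$ with zero mean, extended by zero to the other horizons. Since $f_0$, $\kappa$, $\mu$ and $e$ are constant on $S_1$, we get
$$
0=\frac d{dt}\Big|_{t=0}\mathcal I(f_0+t\xi)=\frac{2f_0}{\kappa_1}\int_{S_1}K\,\xi\,.
$$
Thus $K$ is constant on $S_1$, and it vanishes because $\chi(S_1)=0$. Proposition~\ref{pro:rig} applies to $S_1$ and concludes the proof.
\end{proof}

\section{Further comments and generalizations}\label{sec:further}

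\subsection{Magnetic charge and several Maxwell fields}

The proof applies to $\ell$ Maxwell fields with potentials $\psi=(\psi_1,\dots,\psi_\ell)$, each constant at infinity. In this case the quadratic terms in~\eqref{eq:pb} are summed over the fields, and $\mu$, $e$, $q$ take values in $\R^\ell$. One sets $T=u^2-|\psi|^2-\delta$ and reads $\mu^2$, $e^2$, $\mu e$ and $\psi E$ as scalar products in $\R^\ell$. The second square in the proof of Proposition~\ref{pro:div} is completed separately for each field, and nothing else changes. A static magnetic field enters the equations for $g$ and $u$ in the same way as a second electric field. So Theorem~\ref{thm:main} also characterizes the dyonic RN--AdS black holes, provided that the magnetic field has a globally defined scalar potential which is constant at infinity.

\subsection{Spherical horizons}

Proposition~\ref{pro:hor} holds for horizons of any topology. For instance, if $\pa M$ is a single sphere and the conformal infinity is flat, it gives the bound
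$$
\int_{\pa M}\Big(e-\frac\mu{r_0}\Big)^2\leq4\pi
$$
on the charge density. We do not classify these solutions. Already in vacuum, it has been suggested that configurations of spherical horizons with toroidal infinity exist, see the discussion in~\cite{HW}.

\subsection{Cases left open}

We have not treated degenerate horizons, for which the barriers in Proposition~\ref{pro:exist} and the analyticity argument in Proposition~\ref{pro:rig} are not available as they stand. Nor does the proof cover spherical or hyperbolic conformal infinity. Proposition~\ref{pro:div} is still valid in those cases, but the expansions in Lemma~\ref{lem:inf} acquire terms of relative order $R^{-2}$. The flux of $X$ through $\Sigma_R$ then has a contribution proportional to the curvature of the conformal infinity, with a weight that depends on $w$, and we do not have a sharp estimate for it.

\end{document}
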